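# Capture and holding thresholds for an array of electrically coupled spin torque nano oscillators in an oscillating external magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a common microwave magnetic field synchronizes a series array of nonidentical, electrically coupled spin torque nano-oscillators (STNOs), governed by the Landau-Lifshitz-Gilbert-Slonczewski (LLGS) equation, from almost every initial state. The criterion for this capture is explicit and independent of the number of oscillators. We also determine, to leading order, the least amplitude that can hold a large array in phase. It scales as the geometric mean of the coupling strength and the frequency spread, and it can be approached from almost every initial state by lowering the field after capture. The results require weak coupling, drive and device variability. For weakly damped permalloy devices they apply at static fields from 90 to 1325 Oe and at every current between the two Hopf thresholds, with at most one exception.

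## Introduction

A direct current passing through a magnetic trilayer is polarized by the pinned layer and transfers angular momentum to the free layer [1,2]. When this torque compensates the damping, the free layer precesses and the resistance of the stack oscillates at a microwave frequency. One such STNO emits very little power. A natural remedy is to connect many of them in series, so that they share one source and interact through their own microwave current [3]. The gain then depends on whether the devices oscillate in phase.

Georges *et al.* [4] described such arrays by the Kuramoto model. The intrinsic phase shift between an STNO and a microwave current [5] frustrates mutual locking [6], and a reactive load can restore it [7]. Turtle *et al.* [8] analysed the existence and stability of the synchronized state for any number of identical devices. Subash, Chandrasekar and Lakshmanan proposed a common microwave field, first for uncoupled devices [9] and then for a series array [10]. Their simulations of 500 nonidentical STNOs showed two synchronized regions in the bias plane and a 17-fold rise in power. Gopal *et al.* [11] added a local stability analysis for identical devices, based on numerically computed transverse exponents. For sinusoidally coupled phase oscillators, forcing has been studied in the continuum limit [12,13], and locking under reactive or phase-lagged coupling has been studied without forcing [14–16]. To our knowledge, none of these works shows that a nonidentical LLGS array reaches the in-phase state from generic initial conditions, or finds the least field that sustains it.

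In this paper we answer both questions for the array of [10] in the weakly perturbed regime. We first establish the phase portrait and phase response of a single device. We then prove a capture criterion, valid for every array size and almost every initial state, and bound the coherent power (Theorem 1). Finally we obtain a square-root law for the holding field, with matching upper and lower bounds (Theorem 2).

## Model and description

Let $\vec m_i=(x_i,y_i,z_i)$, $i=1,\dots,N$, be the unit magnetization of the $i$th free layer. The polarizer, easy axis and applied field lie along $\hat x$. With fields in units of $4\pi M_0$ and time in units of $(4\pi\gamma M_0)^{-1}$,

$$
\begin{aligned}
\dot{\vec m}_i&=-\vec m_i\times\vec H_i+\alpha\,\vec m_i\times\dot{\vec m}_i+\beta\,\vec m_i\times(\vec m_i\times\hat x),\\
\vec H_i&=(h+h_{ac}\cos\omega t+\kappa_i x_i)\,\hat x-z_i\,\hat z .
\end{aligned}\tag{1}
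$$

Here $\alpha$ is the damping, $h$ the static field and $\kappa_i$ the anisotropy. The torque $\beta>0$ is proportional to the current in the chain. The resistances $R^0-\Delta R\,x_i$ are in series and are shunted by a load $R_l$, so that [3]

$$
\beta=\frac{\beta_0}{1-\epsilon\bar x},\qquad \epsilon=\frac{N\Delta R}{R_l+NR^0}.\tag{2}
$$

A bar denotes the mean over devices, and $\beta_0$ is set by the dc source. For the resistances used in [10], $\epsilon<1/21$ for every $N$.

The half-turn $(x_i,y_i,z_i)\mapsto(x_i,-y_i,-z_i)$ of any one device preserves Eqs. (1), (2) and the output. We identify states related by half-turns.

The *free device* is Eq. (1) with $h_{ac}=0$, $\beta=\beta_0$ and a nominal anisotropy $\kappa$. We write it as $\dot{\vec m}=X(\vec m)$ and denote by $\omega_0$ the frequency of its resistance oscillation. The array differs from $N$ free devices at resonance by a perturbation of size

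$$
s=h_{ac}+\epsilon+|\omega-\omega_0|+\max_i|\kappa_i-\kappa| .\tag{3}
$$

Throughout, $\|\cdot\|$ is the maximum norm over devices. Constants in estimates such as $O(s)$ may depend on the free device and on the fixed parameters of a statement, but never on $N$.

## Characteristics of a single STNO

The array theorems use the following hypothesis, at any damping.

**(H)** The free device is Morse-Smale: it has finitely many equilibria and cycles, all hyperbolic, and no saddle connection. Up to the half-turn, its only attractor is one limit cycle.

We verify (H) by the Melnikov method [17], which was applied to spin-transfer dynamics by Bertotti *et al.* [18].

**Proposition 1.** *Let $h>0$, $0\le2\kappa\le h$ and $3h+5\kappa\le\frac12$. Fix $\rho=\beta_0/\alpha$ with*

$$
h+\kappa+\tfrac12<\rho<\frac{(1+\kappa)(2+\kappa)-h^2}{2h}.\tag{4}
$$

*Except for at most one value of $\rho$, (H) holds for all sufficiently small $\alpha>0$.*

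For $4\pi M_0=8.4$ kOe and an anisotropy of 45 Oe, this covers static fields from 90 to 1325 Oe.

*Proof.* Put $k=1+\kappa$ and $E=\frac12z^2-\frac12\kappa x^2-hx$. On the sphere,

$$
X=\vec m\times\nabla E-\alpha\nabla(E+\rho x)+O(\alpha^2).
$$

Using $\nabla^2x=-2x$, $\nabla^2x^2=2-6x^2$ and $\nabla^2z^2=2-6z^2$, we find $\operatorname{div}X=\alpha d+O(\alpha^2)$, where

$$
d=6E-1+\kappa+(4h+2\rho)x.\tag{5}
$$

The energy has a minimum at $\hat x$, a saddle at $-\hat x$, and two maxima with $x=-h/k$, $y=0$. Condition (4) says that $d>0$ at the three extrema, which therefore become sources. The conservative orbits satisfy

$$
\dot x=yz,\qquad z^2=\kappa x^2+2hx+2E,\qquad y^2=1-2E-2hx-kx^2 .
$$

Write $\langle\cdot\rangle$ for the time average on an orbit and $T$ for its period. We show that $\langle d\rangle$ strictly decreases, and $T$ strictly increases, as an orbit grows away from its centre.

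*In-plane orbits.* Here $x$ moves between a root $x_-$ of $z^2$ and a root $x_+>1-2h/k$ of $y^2$. Their energy derivatives are

$$
x_-'=-\frac1{h+\kappa x_-},\qquad x_+'=-\frac1{h+kx_+}.
$$

Both are negative, and $D=x_+-x_-$ increases because $kx_+>\kappa$. Moreover,

$$
y^2z^2=k(x_+-x)(x-x_-)\,[2h+\kappa(x+x_-)]\,[x+x_++2h/k].
$$

Set $x=x_-+Du$. At fixed $u$ the first square bracket is nonincreasing in $E$ and the second is decreasing, so $T'>0$. The time density of $u\in[0,1]$ is proportional to $[u(1-u)(1+b_1u)(1+b_2u)]^{-1/2}$, with

$$
b_1=\frac{\kappa D}{2h+2\kappa x_-},\qquad b_2=\frac{D}{x_-+x_++2h/k}.
$$

Both $b_j$ are nonnegative and nondecreasing in $E$. The logarithmic derivative of the density with respect to $b_j$ decreases with $u$, so it has negative covariance with $u$. Thus $\langle u\rangle\le\frac12$ and $\langle u\rangle'\le0$, which gives

$$
\langle x\rangle'=(1-\langle u\rangle)x_-'+\langle u\rangle x_+'+D\langle u\rangle'\le-\frac1{2(h+\kappa)} .
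$$

Since $\rho>h+\kappa+\frac12\ge4h+6\kappa$, Eq. (5) yields $\langle d\rangle'<0$.

*Out-of-plane orbits.* Put $h_1=h/k$ and $c=\cos\tau$. The orbits with $z>0$ are $x=-h_1+ac$, $y=-\sqrt k\,a\sin\tau$, with $0<a<1-h_1$. The energy decreases with $a$, and $\dot\tau=\sqrt{kW}$, where

$$
W=z^2=W_0+2h_1ac+\kappa a^2c^2,\qquad W_0=1-h_1^2-ka^2>0 .
$$

Because $2\kappa a<h_1$, the function $W$ increases with $c$, and

$$
\tfrac12W^2\,\partial_a\partial_c\log W=(h_1+2\kappa ac)W_0+h_1\kappa a^2c^2+2ka^2(h_1+\kappa ac)>0 .
$$

By the same covariance argument, $\langle c\rangle$ decreases from zero as $a$ grows. Hence $\langle x\rangle$ is negative and decreasing, and $\langle d\rangle$ decreases. Also,

$$
\frac{dT}{da}=k^{-1/2}\oint W^{-3/2}\,[a(k-\kappa c^2)-h_1c]\,d\tau>0,
$$

since $\oint cW^{-3/2}d\tau<0$.

*Counting cycles.* The Melnikov function $\mathcal M$ of an orbit is the integral of $d$ over the disc that it bounds around its centre. It changes by $T\langle d\rangle|dE|$ as the disc grows. It is therefore positive at first and has at most one zero in each family. At such a zero $\langle d\rangle<0$, so the zero is simple and generates exactly one hyperbolic attracting cycle [17].

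At the separatrix the three discs tile the sphere, so $\mathcal M_{\rm in}+2\mathcal M_{\rm out}=0$. The value $\mathcal M_{\rm out}$ is affine in $\rho$ with slope $2\iint x\,dA<0$. We exclude the single $\rho$ at which it vanishes. Then exactly one of the two families has a zero.

As $\alpha\to0$, any closed orbit or saddle loop accumulates on a centre, a conservative orbit or the separatrix. The divergence integrates to zero over the region it bounds. This is impossible near a centre, where $d>0$, and near the separatrix, where $\mathcal M\ne0$. There are thus no further cycles and no saddle loops. ∎

Near a hyperbolic planar cycle there are smooth coordinates with $\dot\theta=\omega_0$ and $\dot r=-\lambda r$ [19], where $\lambda>0$ for an attractor. Let $x(\theta)$ be the waveform on the attracting cycle. Let $Z_p(\theta)=\nabla\theta\cdot\partial_pX$ be its phase response to the parameter $p=h,\kappa,\beta$. Choose the origin of $\theta$ so that $\langle Z_he^{-\mathrm i\theta}\rangle=\mathrm if$ with $f\ge0$, and define

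$$
\Gamma(\psi)=\beta_0\langle Z_\beta(\theta)\,x(\theta+\psi)\rangle,\qquad K=-\epsilon\Gamma''(0),\qquad L=\epsilon\Gamma'(0).\tag{6}
$$

Thus $K$ measures the reactive part of the coupling and $L$ its attractive part. With $\Gamma_o$ the odd part of $\Gamma$, we also use the shape factors

$$
\ell=1+\frac{\max|\Gamma'''|}{|\Gamma''(0)|},\qquad \eta=\frac{\max(|\Gamma_o'|,|\Gamma_o'''|)}{|\Gamma''(0)|},
$$

where the maxima run over $\psi$. The next statement makes the phase shift of [5,6] precise for orbits of any amplitude.

**Proposition 2.** *In the setting of Proposition 1, with $\epsilon>0$ and $\alpha\to0$, we have $f>0$, $\ell=O(1)$ and $\eta=O(\alpha)$. Further, $K>0$ for out-of-plane precession and $K<0$ for in-plane precession.*

*Proof.* In energy-angle variables, $\dot E=\alpha\Pi$ and $\dot\varphi=\Omega(E)+O(\alpha)$. We have shown that $\Omega'<0$ in plane and $\Omega'>0$ out of plane. To leading order, $\langle\Pi\rangle=0$ and $\langle\Pi_E\rangle=\langle d\rangle<0$ at the zero of $\mathcal M$. The gradient $(\theta_E,\theta_\varphi)$ on the cycle solves the adjoint equation and its normalization:

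$$
\dot\theta_E=-\alpha\Pi_E\theta_E-[\Omega'+O(\alpha)]\theta_\varphi,\qquad
\alpha\Pi\theta_E+[\Omega+O(\alpha)]\theta_\varphi=\omega_0 .
$$

Eliminating $\theta_\varphi$ gives

$$
\dot\theta_E=\alpha[\Pi\Omega'/\Omega-\Pi_E+O(\alpha)]\theta_E-\Omega'+O(\alpha).
$$

Its periodic solution is $\theta_E=\Lambda+O(1)$, where $\Lambda=\Omega'/(\alpha|\langle d\rangle|)$. It follows that $\theta_\varphi=O(1)$.

At $\alpha=0$ we have $\nabla E\cdot\partial_hX=\dot x$ and

$$
\nabla E\cdot\partial_\beta X=H_x-x\,\vec m\cdot\vec H=hx^2+(2E+\kappa)x+h=:P(x).
$$

Consequently, with the second error bounded in $C^3$,

$$
\begin{gathered}
f=|\Lambda|\,[\omega_0|\langle xe^{-\mathrm i\theta}\rangle|+O(\alpha)],\qquad \Gamma=\beta_0\Lambda\,[\Gamma_0+O(\alpha)],\\
\Gamma_0(\psi)=\langle P(x(\theta))\,x(\theta+\psi)\rangle .
\end{gathered}\tag{7}
$$

These averages are taken on the conservative orbit. There $x$ is even about its maximum and monotone between its extremes. Hence its first harmonic is nonzero and $\Gamma_0$ is even. Finally, $P'(x)=z^2+\kappa(1-x^2)$ is positive except at isolated points, so $\Gamma_0''(0)=-\langle P'(x)\,x'(\theta)^2\rangle<0$. ∎

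## Series array of STNOs under a common microwave magnetic field

Define the drive strength, detunings and interaction functions

$$
F=fh_{ac},\qquad \Delta_i=\omega_0-\omega+(\kappa_i-\kappa)\langle Z_\kappa\rangle,\qquad G_i=\Delta_i+\epsilon\Gamma .
$$

The usual phase reduction [20] leads to the vector field

$$
V_i(\phi)=-F\sin\phi_i+\frac1N\sum_jG_i(\phi_j-\phi_i).\tag{8}
$$

The following theorem concerns the full equations (1), (2), for all time.

**Theorem 1 (capture).** *Assume (H), and fix $0<q<1$ and $B>0$. There is $s_0>0$, independent of $N$, with the following property. If $0<s\le\min(s_0,BF)$ and*

$$
\max_{i,\psi}\sqrt{G_i(\psi)^2+4G_i'(\psi)^2}\le qF,\tag{9}
$$

*then almost every initial state in $(S^2)^N$ converges to one exponentially stable solution of period $2\pi/\omega$. On this solution $x_i(t)=x(\omega t+\phi_i^*)+O(s)$, where*

$$
|\phi_i^*-\phi_j^*|\le\frac{2|\Delta_i-\Delta_j|}{F\sqrt{1-q^2}}.\tag{10}
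$$

*Devices with equal $\kappa_i$ have exactly the same $x_i(t)$.*

We need three lemmas. They are standard cone, averaging and contraction arguments, arranged so that no constant depends on $N$.

**Lemma 1.** *Group the coordinates on a closed region into blocks with Euclidean norms. Call some blocks unstable; there must be at least one, and they must be bounded on the region. Suppose that, in the difference of any two solutions remaining there, a block of largest norm grows at a logarithmic rate of at least $2\nu>0$ if it is unstable, and at most $\nu$ otherwise. Then the initial states that eventually remain in the region form a null set.*

*Proof.* Suppose two such solutions differ at time $t_0$ only in unstable blocks. By the gap in rates, no other block can ever catch up with the largest unstable one. That one then grows without bound, which is impossible. Each slice on which the other coordinates are fixed therefore contains at most one state that remains after $t_0$. These states form a closed set, which is null by Fubini's theorem. Pull it back to time zero and take the union over integers $t_0$. ∎

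**Lemma 2.** *Assume (H) and let $s$ be small. Almost every solution enters a forward invariant set $\|r\|\le Cs$ around the attracting cycle. On this set there are coordinates $\phi_i=\theta_i-\omega t+O(s)$, with a $2\pi/\omega$-periodic correction, in which*

$$
\dot\phi=V(\phi)+O(s^2).\tag{11}
$$

*Write the difference in $(\phi,r)$ of two solutions as $(v,\sqrt s\,\tilde v)$, and put $n=\max(\|v\|,\|\tilde v\|)$. Then*

$$
\dot v=\mathsf J(t)v+O(s^{3/2}n),\qquad \dot{\tilde v}=-\lambda\tilde v+O(s^{1/2}n),\tag{12}
$$

*where $\mathsf J(t)$ is the mean of the Jacobian $DV$ on the segment joining their phases.*

*Proof.* The devices interact only through the mean $\bar x$. The perturbation and its first two derivatives are therefore $O(s)$ in the maximum norm.

The chain recurrent set of a Morse-Smale flow consists of its equilibria and cycles [21]. Fix small neighbourhoods of them with disjoint closures. For small $s$, every solution of $\dot{\vec m}=X+O(s)$ eventually stays in one of these neighbourhoods. Otherwise, limit points of such solutions outside the neighbourhoods would accumulate, as $s\to0$, at a further chain recurrent point.

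Near equilibria use stable and unstable eigenspaces with adapted norms, and near cycles use $(\theta,r)$. In the linearized free dynamics, unstable blocks grow at a rate of at least $3\nu$ for some $\nu>0$, and the others do not grow. For small neighbourhoods and small $s$, the rate of a largest block changes by at most $\nu$. By Lemma 1, only a null set of initial states leaves any device near an equilibrium or a repelling cycle. For the remaining states, $\dot r_i=-\lambda r_i+O(s)$ gives the first claim.

Now put $\vartheta_i=\theta_i-\omega t$, so that $\dot\vartheta=\mathcal W(\vartheta,r,t)$, with

$$
\mathcal W_i(\vartheta,0,t)=\omega_0-\omega+h_{ac}Z_h(\theta_i)\cos\omega t+(\kappa_i-\kappa)Z_\kappa(\theta_i)+\epsilon\beta_0Z_\beta(\theta_i)\bar x+O(s^2).
$$

The time average of this expression is $V_i(\vartheta)+O(s^2)$. Let $U(\vartheta,t)=O(s)$ be the time integral of its oscillating part, and set $\phi=\vartheta-U$. Then

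$$
\dot\phi-V(\phi)=[V(\vartheta)-V(\phi)]+[\mathcal W(\vartheta,r,t)-\mathcal W(\vartheta,0,t)]-D_\vartheta U\,\mathcal W+O(s^2).
$$

For $\|r\|\le Cs$, this remainder and its $\phi$-derivative are $O(s^2)$, and its $r$-derivative is $O(s)$. The derivatives of $\dot r+\lambda r$ are $O(s)$. The mean value theorem gives (12). ∎

**Lemma 3.** *Suppose $\|e^{\mathsf J_0t}\|\le C_1e^{-\nu t}$ for $t\ge0$, with $\nu$ comparable to $s$, and $\|DV-\mathsf J_0\|\le\nu/(8C_1)$ on a convex set of phases. For small $s$, all solutions remaining in this set converge to one solution of period $2\pi/\omega$. It is exponentially stable if it lies in the interior.*

*Proof.* Let $n_*$ be the supremum of $e^{\nu t/2}n(t)$ over a finite time interval. Variation of constants in (12) gives $n_*\le C_1n(0)+[\frac14+O(\sqrt s)]n_*$. Hence $n(t)\le2C_1e^{-\nu t/2}n(0)$. Applied to a solution and its shift by one period, this gives a periodic limit. Applied to two solutions, it gives uniqueness and stability. ∎

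*Proof of Theorem 1.* The global step is a small-gain argument in the sense of control theory [22]. Define

$$
A_i(\phi)=\arcsin\Big[\frac1{NF}\sum_jG_i(\phi_j-\phi_i)\Big].
$$

By (9), the points $(G_i,2|G_i'|)$ lie in a disc of radius $qF$, and so do their averages. Therefore $|\sin A_i|\le q$ and

$$
\frac2N\sum_j|G_i'(\phi_j-\phi_i)|\le F\sqrt{q^2-\sin^2A_i}\le qF\cos A_i .\tag{13}
$$

It follows that $A$ is Lipschitz in the maximum norm with constant $q$.

Equation (11) can be written as $\dot\phi_i=F[\sin b_i(t)-\sin\phi_i]$, where $b_i=A_i(\phi)+O(s)$ stays away from $\pm\pi/2$. At $\phi_i=\pm\pi/2$ the motion points into the half circle $\cos\phi_i>0$. Each phase thus either enters this half for good or stays in the opposite half forever. Put $\chi_i=\phi_i$ in the first case and $\chi_i=\pi-\phi_i$ in the second. Eventually $|\chi_i|\le\pi/2$ and

$$
\dot\chi_i=\pm F(\sin b_i-\sin\chi_i).
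$$

In both cases every limit point of $\chi_i$ lies between $\liminf b_i$ and $\limsup b_i$. With the plus sign, $\chi_i$ is driven towards this interval. With the minus sign, a late excursion to a fixed distance from it would expel $\chi_i$ from $[-\pi/2,\pi/2]$.

For each of the $2^N$ choices of signs, $\chi\mapsto A(\phi(\chi))$ is a contraction of $[-\pi/2,\pi/2]^N$. Let $\chi^*$ be its fixed point and $\phi^*$ the corresponding zero of $V$. Then

$$
\limsup_{t\to\infty}\|\chi-\chi^*\|\le q\limsup_{t\to\infty}\|\chi-\chi^*\|+O(s),
$$

so the solution eventually remains within $O(s)$ of $\phi^*$.

By (13), $(DV(\phi^*)v)_i$ differs from $-F\cos\phi_i^*\,v_i$ by at most $qF|\cos\phi_i^*|\,\|v\|$. Put $\nu_0=(1-q)\sqrt{1-q^2}\,F$. In (12), a largest component grows at a rate of at least $\nu_0/2$ if it is a phase with $\cos\phi_i^*<0$. Otherwise it decays. Lemma 1 shows that every choice containing a minus sign accounts for a null set of initial states. For the remaining choice, $\|e^{DV(\phi^*)t}\|\le e^{-\nu_0t}$, and Lemma 3 supplies the stable periodic solution.

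To obtain (10), freeze the phases $\phi_j^*$ inside the sum defining $A_i$. The resulting function has Lipschitz constant at most $q/2$ in $\phi_i$ and at most $1/(F\sqrt{1-q^2})$ in $\Delta_i$. Subtracting the equations $\phi_i^*=A_i$ of two devices gives (10). The last claim follows from uniqueness and permutation symmetry. ∎

By (2), the alternating current in the load is proportional to that of $\bar x$, up to $O(s)$. Its power at frequency $\omega$, relative to a perfectly aligned array, is $|\overline{e^{\mathrm i\phi^*}}|^2+O(s)$. Equation (10) gives

$$
\big|\overline{e^{\mathrm i\phi^*}}\big|^2\ge1-\operatorname{Var}\phi^*\ge1-\frac{4\operatorname{Var}\Delta}{(1-q^2)F^2}.\tag{14}
$$

Independent uniform phases would give $1/N$. The gain over incoherent emission is therefore proportional to $N$ once $F$ is large compared with the frequency spread.

For identical devices, criterion (9) becomes exact on one flank of the Arnold tongue as $\alpha\to0$. Indeed, evenness gives

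$$
\Gamma_0(0)-\Gamma_0(\psi)=\tfrac12\big\langle[P(x(\theta+\psi))-P(x(\theta))]\,[x(\theta+\psi)-x(\theta)]\big\rangle>0
$$

for $\psi\ne0$ modulo $2\pi$. Since $\Gamma_0''(0)<0$, this difference dominates a multiple of $\Gamma_0'^2$. If $\Delta/K$ exceeds a constant, the maximum in (9) is then attained at $\psi=0$ in the limit. The criterion becomes $F>|G(0)|$, whereas (8) has no in-phase zero at all for $F<|G(0)|$.

Criterion (9) asks for a drive at least of the order of the coupling. We now show that a much weaker drive suffices after capture, and we find the least one. Assume $K>0$. The case $K<0$ follows by reversing the signs of all $\phi_i$ and $\Delta_i$, which reverses $K$ and preserves $L$. Let

$$
\delta=\Delta_{\max}-\Delta_{\min}>0,\qquad \sigma=\sqrt{\delta/K},
$$

$$
S=\frac1N\sum_i\sqrt{2K(\Delta_i-\Delta_{\min})},\qquad F_c=\max(S-L,\,0).\tag{15}
$$

**Theorem 2 (holding).** *Assume (H). For every $\zeta\in(0,1]$ there is $c_\zeta>0$, depending only on $\zeta$, such that the following holds when $\eta\le\sigma\le c_\zeta/\ell$.*

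*(a) Tune $\omega$ so that $\Delta_{\min}+\epsilon\Gamma(0)=0$. Apply first a drive $F_1\ge K$ satisfying (9) with $q=\frac12$. Suppose that $s\le B\delta$ for a fixed $B$, and that $s$ is below a bound independent of $N$. For almost every initial state, lowering the drive at any sufficiently late time to*

$$
F=F_c+\zeta\sqrt{K\delta}
$$

*makes the solution of (1), (2) converge to an exponentially stable state of period $2\pi/\omega$. Its phases lie in an arc of length $2\sigma$.*

*(b) For any $\omega$ and any $F\ge0$, let $\phi$ be a zero of $V$ at which $DV$ has no eigenvalue with positive real part. Suppose its phases lie in an arc of length $w\le c_\zeta/\ell$, and that $\sqrt N\ge(1+w/\sigma)/c_\zeta$. Then*

$$
F\ge F_c-\zeta\sqrt{K\delta}.\tag{16}
$$

*Proof of (a).* Since $A$ is a $\frac12$-contraction, the captured state has $\|\phi^*\|\le2\arcsin(\delta/F_1)\le\pi\sigma^2$. Switching the amplitude changes the coordinates of Lemma 2 by $O(s)$, where $s$ keeps its first-stage value.

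Measure time from the switch in units of $1/(K\sigma)$, and put

$$
\phi_i=\sigma\xi_i,\qquad e_i=\frac{\Delta_i-\Delta_{\min}}{\delta}\in[0,1],\qquad b=\frac F{K\sigma},\qquad g=\frac L{K\sigma}.
$$

Then $|g|\le1$, $\zeta\le b\le4$ and $b+g\ge\overline{\sqrt{2e}}+\zeta$. By Taylor's theorem, the rescaled field $V/\delta$ differs by $O(\ell\sigma)$, in $C^1$ on bounded sets, from the right side of

$$
\dot\xi_i=e_i-b\xi_i+g(\bar\xi-\xi_i)-\frac1{2N}\sum_j(\xi_j-\xi_i)^2 .\tag{17}
$$

The remainder in (11) adds $O(s)$ to this equation, and $\|\xi(0)\|\le\pi\sigma+O(s)$.

Let $\Xi$ solve (17) with $\Xi(0)=0$. Number the devices so that $e_1=0$, and put $u_i=\Xi_i-\Xi_1$. Then

$$
\dot u_i=e_i-(b+g-\bar u)u_i-\tfrac12u_i^2 .\tag{18}
$$

Choose $p_0>0$ with $\overline{\sqrt{2e+p_0^2}}=b+g$. Since $\sqrt{2e+p_0^2}\le\sqrt{2e}+p_0$, we have $p_0\ge\zeta$. The vector $u_i^*=\sqrt{2e_i+p_0^2}-p_0\le\sqrt2$ is an equilibrium of (18).

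The box $0\le u_i\le u_i^*$ is forward invariant. On a lower face $\dot u_i=e_i\ge0$, and on an upper face $\dot u_i=u_i^*(\bar u-\bar u^*)\le0$. Hence, for all time,

$$
p_i:=b+g+u_i-\bar u\ \ge\ b+g-\bar u^*=p_0\ \ge\ \zeta .
$$

The linearization of (17) along $\Xi$ is

$$
\dot v_i=-p_iv_i+\frac1N\sum_j(u_i-u_j)v_j+g\bar v .\tag{19}
$$

Let $v^0$ solve (19) without the last term and with the same initial value. The matrix $u_i-u_j$ is antisymmetric, so the root mean square of $v^0$ decays at least as fast as $e^{-\zeta t}$. Inserting this in each component equation gives

$$
\|v^0(t)\|\le(1+\sqrt2\,t)\,e^{-\zeta t}\|v(0)\| .
$$

The full solution is $v_i=v_i^0+\mu$, where $\dot\mu=-b\mu+g\overline{v^0}$ and $\mu(0)=0$. Thus the propagator of (19) over any interval of length $t$ is bounded by $C_1e^{-\zeta t/2}$, with $C_1$ depending only on $\zeta$.

The velocity $\dot\Xi$ solves (19), and $\|\dot\Xi(0)\|\le1$. So $\Xi$ is bounded by $2C_1/\zeta$ and converges to an equilibrium $\Xi^*$. The Jacobian at $\Xi^*$ obeys the same propagator bound.

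Let $Y$ be the running maximum of $\|\xi-\Xi\|$ for the true solution. While $Y\le1$, variation of constants gives

$$
Y\le C_\zeta(\ell\sigma+Y^2)+O(s).
$$

For small $c_\zeta$ and $s$, continuity yields $Y\le2C_\zeta\ell\sigma+O(s)$ for all time. The solution therefore ends in a neighbourhood of $\sigma\Xi^*$ on which Lemma 3 applies, with $\nu=\zeta K\sigma/2$ in the original time. Its phase spread is at most $\sigma(\sqrt2+2Y)\le2\sigma$. ∎

*Proof of (b).* We may assume $F<F_c\le3K\sigma$ and $c_\zeta\le\zeta/10$. Define

$$
\Phi(\varphi)=F\sin\varphi-\frac\epsilon N\sum_j\Gamma(\phi_j-\varphi),\qquad p_i=\Phi'(\phi_i).
$$

Then $\Delta_i=\Phi(\phi_i)$. On the arc, $\Phi''\ge K_1:=K(1-\ell w)-F>0$. If device 1 has the least detuning, convexity gives

$$
\Delta_{\min}\ge\Delta_i+p_i(\phi_1-\phi_i)+\tfrac12K_1(\phi_1-\phi_i)^2\ge\Delta_i-\frac{p_i^2}{2K_1}.
$$

Consequently,

$$
\overline{|p|}\ge S\sqrt{1-\ell w-F/K}.\tag{20}
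$$

In the mean of the $p_i$, the even part of $\Gamma$ cancels between the pairs $(i,j)$ and $(j,i)$. Since $\Gamma_o''(0)=0$,

$$
\bar p=F\,\overline{\cos\phi}+\frac\epsilon{N^2}\sum_{i,j}\Gamma_o'(\phi_j-\phi_i)\le F+L+K\eta w^2 .\tag{21}
$$

It remains to bound the negative $p_i$. We have $DV=-\operatorname{diag}(p)+\mathsf B$, with $\mathsf B_{ij}=\epsilon\Gamma'(\phi_j-\phi_i)/N$. The symmetric and antisymmetric parts of $\mathsf B$ have Frobenius norms at most $K\eta$ and $\frac32Kw$, respectively.

We use an argument of Kahan [23]. Take a Schur form $DV=\mathsf Q(\mathsf D+\mathsf T)\mathsf Q^*$, with $\mathsf Q$ unitary, $\mathsf D$ diagonal and $\mathsf T$ strictly triangular. The Hermitian and anti-Hermitian parts of $\mathsf T$ have equal Frobenius norms, and the latter is at most $\frac32Kw$. Taking Hermitian parts shows that $\operatorname{diag}(p)$ is within Frobenius distance $K(\eta+\frac32w)$ of $-\mathsf Q(\operatorname{Re}\mathsf D)\mathsf Q^*$.

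This last matrix is positive semidefinite by hypothesis, so its diagonal is nonnegative. The negative $p_i$ thus have a sum of squares of at most $K^2(\eta+\frac32w)^2$. By the Cauchy-Schwarz inequality,

$$
\overline{|p|}-\bar p\le\frac{3K(\eta+w)}{\sqrt N}.\tag{22}
$$

Combining (20)–(22), we obtain

$$
F+L\ge S\sqrt{1-\ell w-F/K}-K\eta w^2-\frac{3K(\eta+w)}{\sqrt N}.\tag{23}
$$

Since $S\le\sqrt2K\sigma$ and $\ell w+F/K\le4c_\zeta$, the right side is at least $S-10c_\zeta K\sigma$. This proves (16). ∎

Part (b) carries over to Eqs. (1), (2) for each fixed $N$. Consider solutions with periodic $(\phi,r)$ as $s\to0$, with the ratios of the small parameters convergent. By (11), $\phi$ is constant up to $O(s)$ and $V(\phi)=O(s^2)$. A subsequence therefore tends to a zero of the limit of $V/s$.

With $T=2\pi/\omega$, the monodromy matrix has diagonal blocks $I+T\,DV+O(s^2)$ and $e^{-\lambda T}I+O(s)$, and its other blocks are $O(s)$. Taking a Schur complement shows that each eigenvalue $\mu$ of $DV$ gives a multiplier $1+T\mu+o(s)$. If (16) fails by a fixed relative margin, every such locked state in the stated arc is thus unstable for small $s$.

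The two parts together identify the least holding amplitude of a large array as $[F_c+o(\sqrt{K\delta})]/f$. By Proposition 2, $|L|=O(\alpha K)$. For evenly spread anisotropies and $\alpha^2\ll\delta/K\ll1$, this becomes

$$
h_{ac}^{\rm hold}\simeq\frac{2\sqrt2}{3}\,\frac{\sqrt{K\delta}}{f}.\tag{24}
$$

In this regime a large undriven array has no stable in-phase locked state, although its coupling far exceeds its frequency spread. The electrical connection even raises the required drive, since uncoupled devices stay within a fixed arc $w$ already at $F=\delta/[2\sin(w/2)]$. The holding drive is nevertheless smaller than the coupling by a factor of order $\sigma$. By the first inequality in (14), it retains a fraction of at least $1-\sigma^2-O(s)$ of the ideal power.

## Summary and conclusion

We have proved that a common microwave field satisfying (9) locks a series array of nonidentical STNOs from almost every initial state, whatever the size of the array. After capture, the drive can be lowered to any margin above the threshold (15). To leading order, no smaller drive at any nearby frequency holds a large array in phase. The threshold is measured from the slowest device for out-of-plane precession and from the fastest for in-plane precession. If the drive frequency is tuned to the bias point, the synchronization observed in two regions in [10] occurs for weak damping throughout the window of Proposition 1.

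The results are asymptotic. We have not evaluated the admissible sizes of $s$ and $\alpha$, so the particular parameter values simulated in [10] are not certified. The duration of the capture stage depends on the initial state. Thermal noise and fractional locking are not treated.
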